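# Nonnegative Pfaffians and planar graphs

Claude

*Autonomous unpublished manuscript*

**0.1.** Let $X$ be a finite set of points on a circle. An *array* on $X$ is a family $a$ of real numbers $a_{ij}=a_{ji}$ ($i\ne j$ in $X$). For $I\subset X$ we set
$$\mathrm{Pf}_I(a)=\sum_\pi(-1)^{cr(\pi)}\prod_{\{i,j\}\in\pi}a_{ij},$$
where $\pi$ runs over the partitions of $I$ into pairs and $cr(\pi)$ is the number of crossings of the corresponding chords. In particular $\mathrm{Pf}_\emptyset(a)=1$. We call $a$ *nonnegative* if $\mathrm{Pf}_I(a)\ge0$ for all $I$. Usually $X=\mathbf Z/n$, and $|i-j|$ is then the cyclic distance.

Let $G$ be a finite graph with real edge weights, embedded in a closed disc and meeting the boundary circle exactly in vertices $b_i$ ($i\in\mathbf Z/n$), in this cyclic order. Let $\Delta_I(G)$ be the weighted number of matchings which cover all interior vertices and exactly those $b_i$ with $i\in I$. If $\Delta_\emptyset(G)\ne0$, the *array of $G$* is given by $a_{ij}=\Delta_{\{i,j\}}(G)/\Delta_\emptyset(G)$. It is known (see [Ku], [CG], [S]) that

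(a) $\Delta_I(G)=\Delta_\emptyset(G)\,\mathrm{Pf}_I(a)$ for all $I$.

We call an array *planar* if it is the array of such a graph with positive weights. By (a), planar arrays are nonnegative.

**0.2.** This paper is about the converse:

(a) *Does every point of the variety of pure spinors with nonnegative coordinates come from a planar graph with positive weights? In particular, is every nonnegative array planar?*

An affirmative answer was conjectured by Lam [La]. (I give this attribution from memory. I know of no earlier answer.)

Several related statements are true. For bipartite graphs the Pfaffians become Plücker coordinates, and the analogue of (a) is a theorem of Postnikov [P]. Galashin and Pylyavskyy [GP] proved an analogue for the Ising model. If weights of both signs are allowed, every array comes from a planar graph [CG].

**0.3.** We show that the answer to 0.2(a) is negative. For $\alpha>0$ and $n\ge5$, let $a^\alpha$ be the array on $\mathbf Z/n$ with
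$$a_{i,i+1}=\alpha,\qquad a_{i,i+2}=1,\qquad a_{ij}=0\ \text{ if }|i-j|>2.$$

(a) *Let $n\ge144$ and $2\cos(\pi/n)\le\alpha<2$. Then $a^\alpha$ is nonnegative and its restriction to every proper subset of $\mathbf Z/n$ is planar, but $a^\alpha$ is not planar.*

For example one can take $\alpha=2-n^{-2}$. It follows that planarity cannot be tested on subsets of bounded size.

One might try to repair the conjecture by allowing arbitrary nonnegative arrays of bounded size as building blocks. This leads to the *networks* of 1.2, and it also fails:

(b) *Let $k\ge2$, $n\ge72k$ and $0<\alpha<2$. Then $a^\alpha$ is not the array of a network whose vertices have degree $\le k+1$.*

In 3.1 we determine, for $n\ge144$, all planar arrays which have the same nonzero entries as $a^\alpha$.

**0.4.** Our factorization resembles one in Lusztig's paper [L]. There a positive element with a symmetry is studied by removing mirror image factors from its two sides. The factor is found by solving a fixed point equation [L, 1.4]. As a result the parametrization is subtraction free, while its inverse involves square roots [L, 1.5, 4.4].

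We do something similar for a periodic skew symmetric matrix, writing it as $PCP^T$ with $P$ bidiagonal (§3). In [L] the fixed point equation is always solvable. Ours runs around a circle, and nonnegativity of the Pfaffians does not force its discriminant to be nonnegative. In §2 we prove the property of planar graphs which does force this. No theorem of [L] is needed in the proofs.

**0.5.** We do not find the least $n$ for which 0.2(a) fails. Our examples have vanishing coordinates, and we do not decide whether they are limits of planar arrays.

## 1. Preliminaries on graphs and networks

**1.1.** Besides 0.1(a) we use two known results.

(a) *For any array $a$ there is a graph $G$ as in 0.1, with real weights, such that $\Delta_I(G)=\mathrm{Pf}_I(a)$ for all $I$.*

See [CG]. One draws the complete graph and replaces each crossing by Valiant's crossover gadget.

(b) *A connected plane graph has an orientation in which each bounded face has an odd number of clockwise edges. Let $K$ be the skew symmetric weighted adjacency matrix for any such orientation. Let $V$ be a set of vertices such that no cycle on $V$ with nonzero weights encloses a vertex outside $V$. Then the Pfaffian of $K_{V,V}$ is, up to a global sign, the weighted number of perfect matchings of $V$.*

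This is Kasteleyn's theorem [K].

**1.2.** A *network* consists of the following data.

(i) A finite graph embedded in the disc, meeting the circle exactly in pairwise nonadjacent vertices $b_i$ ($i\in\mathbf Z/n$) of degree one. Loops and multiple edges are allowed. The edge at $b_i$ is called the *leg* $i$. The other edges and vertices are called *inner*.

(ii) For each inner vertex $v$, a nonnegative array $a^v$ on the set of half-edges at $v$.

We attach an indeterminate $x_e$ to each inner edge $e$. For $I\subset\mathbf Z/n$ we set
$$Z_I(x)=\sum_S\ \prod_{e\in S,\ e\text{ inner}}x_e\ \prod_v\mathrm{Pf}_{S_v}(a^v).$$
Here $S$ runs over the sets of edges whose set of legs is $I$, and $S_v$ is the set of half-edges at $v$ belonging to edges of $S$. The polynomial $Z_I$ has nonnegative coefficients, and $Z_\emptyset$ has constant term $1$. The *array of the network* is given by $a_{ij}=Z_{\{i,j\}}(1)/Z_\emptyset(1)$.

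The *graph of an array* has an edge for each nonzero entry. A network has *level* $\le k$ if, for each $v$, the graph of $a^v$ has no induced path with more than $k$ edges. This holds if all degrees are $\le k+1$. It is preserved when an inner edge is deleted.

**1.3.** We show:

(a) *A planar array is the array of a network of level $\le2$.*

Let $G$ have positive weights $w_e$, and let $\mu$ be a matching counted by $\Delta_\emptyset(G)$. Push each $b_i$ into the interior and join it to the circle by a leg of weight $1$. Each inner vertex $v$ now has a distinguished half-edge $h$, which belongs to $\mu$ or to a leg.

Set $a^v_{hg}=\sqrt{w_g/w_h}$ for the other half-edges $g$ at $v$, and let the remaining entries be $0$. The graph of $a^v$ is a star, and its Pfaffians of size $>2$ vanish. So we have a network of level $\le2$.

The nonzero terms of $Z_I(1)$ correspond to the matchings $\mu'$ counted by $\Delta_I(G)$: the inner edges of $S$ form the symmetric difference of $\mu$ and $\mu'$. The value of the term is $w(\mu')/w(\mu)$. This proves (a).

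**1.4.** We fix a network and set $y_e=x_e^{-1}$. Replace each inner vertex $v$ by a small disc containing a graph for $a^v$ as in 1.1(a). The boundary vertices of these small graphs are indexed by the half-edges. For an inner edge $e$, join the two corresponding vertices by an edge of weight $y_e$. For the leg $i$, move the corresponding vertex along the leg to $b_i$. Finally add edges of weight $0$ so that the resulting graph $\Gamma$ is connected and contains the circle.

The two ends of an edge of weight $y_e$ are either matched along that edge or both matched inside their small discs. Hence
$$\Delta_I(\Gamma)=Z_I(x)\prod_ey_e.$$
Using 0.1(a) we obtain:

(a) *The array of a network is nonnegative.*

Let $H$ be the set of half-edges of inner edges. For $h\in H$ let $h'$ be the other half of the same edge. The inner half of the leg $i$ is denoted by $i$.

Orient $\Gamma$ as in 1.1(b), and eliminate the interior vertices of the small discs from $K$ by taking a Schur complement. By 1.1(b), applied to each small graph, this is possible. It gives a skew symmetric matrix indexed by $H\sqcup\mathbf Z/n$ of the form
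$$\begin{pmatrix}M&N\\-N^T&O\end{pmatrix}+\begin{pmatrix}Y&0\\0&0\end{pmatrix}.$$
In the first summand the $(h,g)$ entry is $\pm a^v_{hg}$ if $h,g$ are distinct half-edges at the same vertex $v$, and is $0$ otherwise. The only nonzero entries of $Y$ are $Y_{hh'}=\pm y_e$, for $e=\{h,h'\}$.

We set $L=M+Y$. By 1.1(b) the Pfaffian of $L$ is $\pm\Delta_\emptyset(\Gamma)$. Thus $L$ is invertible over $\mathbf R(y)$, and remains so at $y=1$. We set
$$\kappa=L^{-1}N,\qquad B=O+N^T\kappa.$$
Since $B$ is the Schur complement of $L$, another application of 1.1(b) gives

(b) $B_{ij}=\pm Z_{\{i,j\}}(x)/Z_\emptyset(x)$.

Let $\kappa_h$ be the row of $\kappa$ indexed by $h$. For inner edges $e=\{h,h'\}$ and $f=\{g,g'\}$, differentiation of $L^{-1}$ gives

(c) $\partial B_{ij}/\partial y_e=\pm(\kappa_{hi}\kappa_{h'j}-\kappa_{h'i}\kappa_{hj})$,

(d) $\partial\kappa_{h'}/\partial y_f=\pm\big((L^{-1})_{h'g}\,\kappa_{g'}-(L^{-1})_{h'g'}\,\kappa_g\big)$.

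**1.5.** Let $d$ be odd. Choose a point of the disc lying neither on $\Gamma$ nor in a small disc, and form the $d$-fold covering branched at this point. It is again a disc, and the network lifts to a network with $dn$ legs.

The lifted orientation of $\Gamma$ satisfies the condition in 1.1(b). Indeed, the number of clockwise edges is multiplied by $d$ for the face containing the branch point, and is unchanged for the other faces. Hence:

(a) *The matrices $L,N,O$ of the lifted network may be formed with the signs lifted from the original network.*

## 2. Unrolling an array of small width

**2.1.** Let $r,k\ge1$. An array $a$ on $\mathbf Z/n$ has *width* $\le r$ if $a_{ij}=0$ whenever $|i-j|>r$. In this case we define its *unrolling* $\hat a$ as follows. For distinct integers $i,j$, let $\hat a_{ij}$ be the entry of $a$ at their residues if $-r\le i-j\le r$, and $0$ otherwise. Then $\mathrm{Pf}_I(\hat a)$ is defined for finite $I\subset\mathbf Z$, using the natural order.

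In this section we prove:

(a) *Let $a$ be the array of a network of level $\le k$. Assume that $a$ has width $\le r$ and that $n\ge36rk$. Then $\mathrm{Pf}_I(\hat a)\ge0$ for every finite $I\subset\mathbf Z$.*

We set $s=4rk$, so that $n\ge9s$.

**2.2.** Among the networks of level $\le k$ with array $a$, choose one with the fewest inner edges. We discard vertices of degree $0$. We can assume that

(a) *the graph of each $a^v$ is connected.*

To see this, draw that graph by chords in a small disc around $v$. Chords from different components do not cross, since otherwise the Pfaffian on their four ends would be negative. So the components have disjoint convex hulls, and we can replace $v$ by one vertex for each component. A Pfaffian of $a^v$ is, up to sign, the product of the corresponding Pfaffians of the components. Both are nonnegative, so they are equal. Thus the $Z_I$ and the number of edges are unchanged.

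If $|i-j|>r$ then $Z_{\{i,j\}}(1)=0$. As the coefficients are nonnegative, $Z_{\{i,j\}}$ is the zero polynomial. By 1.4(b):

(b) *$B_{ij}=0$ in $\mathbf R(y)$ whenever $|i-j|>r$.*

If $B$ were independent of $y_e$, we could set $x_e=0$, that is, delete $e$, without changing $a$. Hence by minimality:

(c) *$\partial B/\partial y_e\ne0$ for every inner edge $e$.*

**2.3.** For an inner edge $e=\{h,h'\}$ let
$$T_e=\{i\in\mathbf Z/n;\ (\kappa_{hi},\kappa_{h'i})\ne(0,0)\text{ in }\mathbf R(y)^2\}.$$
By 2.2(c) and 1.4(c), the rows $\kappa_h,\kappa_{h'}$ are linearly independent over $\mathbf R(y)$. We show:

(a) *If $i,j\in T_e$ then $|i-j|\le2r$.*

Consider the $2\times n$ matrix with these two rows. By 2.2(b) and 1.4(c), two independent columns have indices at distance $\le r$. If the columns $i,j$ are independent we are done. Otherwise they are proportional and nonzero. Since the rank is $2$, some third column is independent of each of them, and (a) follows.

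For each inner edge $e$ we choose $\varphi(e)\in T_e$. For the leg $i$ we set $\varphi=i$. We call $\varphi$ the *position* of the edge, and also of its half-edges. We show:

(b) *Two edges at the same inner vertex $v$ have positions at distance $\le s$.*

The graph of $a^v$ is connected and its shortest paths are induced, so its diameter is $\le k$. It is therefore enough to show that $a^v_{hg}\ne0$ implies $|\varphi(h)-\varphi(g)|\le4r$. We use the power series expansion in $x$
$$L^{-1}=Y^{-1}-Y^{-1}MY^{-1}+\dots.$$

Assume first that $h,g$ belong to distinct inner edges $e,f$. Then $(L^{-1})_{h'g'}$ has lowest term $\pm a^v_{hg}x_ex_f$, so it is nonzero. Since $\kappa_g,\kappa_{g'}$ are independent, the vector in 1.4(d) is nonzero. The left side of 1.4(d) is supported in $T_e$ and the right side in $T_f$. Thus $T_e\cap T_f\ne\emptyset$, and we apply (a).

Assume next that $h$ belongs to an inner edge $e$ and $g$ to the leg $i$. Then $\kappa_{h'i}$ has lowest term $\pm a^v_{hi}x_e$. So $i\in T_e$, and we apply (a).

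If $h,g$ belong to the legs $i,j$, then $Z_{\{i,j\}}$ has nonzero constant term, so $|i-j|\le r$. If they belong to the same edge there is nothing to prove. This proves (b).

**2.4.** Let $C_i$ be the subgraph formed by the leg $i$ and the inner edges $e$ with $i\in T_e$. We show:

(a) *$C_i$ is connected.*

Suppose that $C$ is a component not containing the leg. Let $u$ be the $i$-th column of $\kappa$. Let $u'$ agree with $u$ on the half-edges of the edges of $C$ and be zero elsewhere. Then $u'\ne0$.

The matrix $L$ links only half-edges of the same edge or at the same vertex. Hence $(Lu')_h=0$ if the vertex of $h$ is not in $C$. If that vertex is in $C$, then $(Lu')_h=(Lu)_h=N_{hi}=0$. So $Lu'=0$, which contradicts the invertibility of $L$. This proves (a).

Each edge $e$ lies in $C_{\varphi(e)}$. Hence the union of the network and the circle is connected. By 2.3(a),(b) we have:

(b) *If $C_i$ meets $C_j$ then $|i-j|\le2r+s+2r\le2s$.*

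**2.5.** Subdivide each edge $e$ of the network by a midpoint, to which we give the position $\varphi(e)$. Give each inner vertex the position of one of its edges, and give $b_i$ the position $i$. Together with the circle we obtain a connected plane graph $\Gamma_0$ in which adjacent vertices have positions at distance $\le s$.

The *increment* of an oriented edge of $\Gamma_0$ is the unique integer in $[-s,s]$ congruent to the change of position. Going round a face in the disc, the increments add up to a multiple $mn$ of $n$. We call $m$ the *index* of the face. We show:

(a) *One face $F$ has index $1$, and all other faces in the disc have index $0$.*

The sum of the indices is $1$, since the increments along the circle add up to $n$. So it is enough to show that at most one face has nonzero index.

For $c=0,1,2$ let $J_c=\{3sc,\dots,3sc+s-1\}\subset\mathbf Z/n$. Let $D_c$ be the union of the $C_i$ with $i\in J_c$ and the short arc of the circle containing the corresponding $b_i$. Each $D_c$ is connected by 2.4(a). Since $n\ge9s$, the sets $J_c$ are at mutual distance $>2s$. By 2.4(b) the three sets $D_c$ are disjoint.

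Consider two successive midpoints on the boundary of a face. The total increment between them has absolute value $\le s$. This is clear if they are joined through the circle. If they are joined through an inner vertex it follows from 2.3(b), since $n>3s$.

Hence the boundary of a face of nonzero index contains, for each $c$, a midpoint with position in $J_c$. Such a face therefore touches $D_0,D_1,D_2$. So does the exterior of the disc. If there were two such faces, contracting the $D_c$ would give a plane embedding of $K_{3,3}$. This proves (a).

**2.6.** Let $d$ be odd, and form the covering of 1.5 with branch point in $F$. By 2.5(a) the increments round each lifted face add up to $0$ or $dn$. Hence the positions lift to positions in $\mathbf Z/dn$ with the same increments. We number the $dn$ legs by their positions.

A generator of the deck group adds $n$ to all positions. So the lifts of a half-edge $h$ correspond bijectively to the lifts of $\varphi(h)$ to $\mathbf Z/dn$.

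Let $Q$ be a matrix whose rows and columns are indexed by half-edges. Say that $Q$ has width $\le w$ if $Q_{hg}=0$ whenever $|\varphi(h)-\varphi(g)|>w$. For $w<n/2$ we define a matrix $\tilde Q$ indexed by the lifts. Its $(\tilde h,\tilde g)$ entry is $Q_{hg}$ if the positions of $\tilde h,\tilde g$ are at distance $<n/2$ in $\mathbf Z/dn$, and is $0$ otherwise. If the widths of $Q,Q'$ have sum $<n/2$, then $\widetilde{QQ'}=\tilde Q\tilde Q'$.

We now set $y=1$. By 2.3, the matrices $L,N,O$ have width $\le s$ and $\kappa$ has width $\le2r$. Two half-edges at the same vertex of the lifted network have positions at distance $\le2s<n/2$. Hence, by 1.5(a), the matrices of the lifted network are $\tilde L,\tilde N,\tilde O$. Since $s+2r<n/2$, we have
$$\tilde L\tilde\kappa=\tilde N,\qquad \tilde O+\tilde N^T\tilde\kappa=\tilde B.$$
Moreover $\tilde L$ is invertible, by 1.4.

By 1.4(b), the array of the lifted network has entries $|\tilde B_{ij}|$. This array is nonnegative by 1.4(a). For a given finite $I\subset\mathbf Z$ and large $d$, its restriction to $I$ is that of $\hat a$. This proves 2.1(a).

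## 3. Factorization of arrays of width 2

**3.1.** In this section $a$ is an array of width $\le2$ on $\mathbf Z/n$, $n\ge5$, such that
$$\alpha_i:=a_{i,i+1}>0,\qquad\beta_i:=a_{i-1,i+1}>0\qquad\text{for all }i.$$
We consider the equations

(a) $\alpha_i=\beta_it_{i-1}+\beta_{i+1}/t_{i+1}\qquad(i\in\mathbf Z/n).$

They have the following meaning. Let $P$ be the periodic matrix whose nonzero entries are $P_{ii}=1$, $P_{i+1,i}=t_i$. Let $C$ be the skew symmetric tridiagonal matrix with $C_{i-1,i}=\beta_i/t_i$. Then (a) says that the entries of $PCP^T$ above the diagonal are the $\hat a_{ij}$.

We show:

(b) *Let $k\ge2$ and $n\ge72k$. The following conditions are equivalent:*

(i) *$a$ is planar;*

(ii) *$a$ is the array of a network of level $\le k$;*

(iii) *$\mathrm{Pf}_I(\hat a)\ge0$ for every finite $I\subset\mathbf Z$;*

(iv) *the equations (a) have a solution with all $t_i>0$.*

By 1.3(a), (i) implies (ii). By 2.1(a), (ii) implies (iii). The two remaining implications are proved in 3.2 and 3.3, for any $n\ge5$.

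**3.2.** Let $t_i$ ($i\in\mathbf Z/n$) be any positive numbers. We define a graph $G(\beta,t)$ with interior vertices $u_i,o_i$ and the following edges:

- $u_{i-1}u_i$, of weight $\beta_i/t_i$;
- $u_io_i$ and $o_ib_i$, of weight $1$;
- $o_ib_{i+1}$, of weight $t_i$.

It is embedded in the disc by placing the $u_i$, the $o_i$ and the $b_i$ on three concentric circles.

We have $\Delta_\emptyset=1$, since each $o_i$ must then be matched with $u_i$. In a matching which covers exactly two boundary vertices, two of the $o_i$ are matched to the boundary. The two corresponding $u_i$ must be matched to each other. If these are $u_{i-1},u_i$, the covered boundary vertices are indexed by $\{i-1,i\}$, $\{i-1,i+1\}$ or $\{i,i+1\}$. The respective weights are $\beta_i/t_i$, $\beta_i$, $\beta_it_{i-1}$. Hence:

(a) *The array of $G(\beta,t)$ has width $\le2$. Its $(i-1,i+1)$ entry is $\beta_i$, and its $(i,i+1)$ entry is the right side of 3.1(a).*

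Thus (iv) implies (i).

**3.3.** We prove that (iii) implies (iv). The limit argument is classical for continued fractions [W]. A similar one is used for periodic totally nonnegative matrices in [LP].

For integers $m\ge p$ of the same parity let
$$D(p,m)=\mathrm{Pf}_{\{p,\dots,m-1\}}(\hat a).$$
Thus $D(p,p)=1$. We set $D(p,p-2)=0$. In a nonzero term of $D(p,m+2)$, either $m+1$ is paired with $m$, or the two crossing pairs $\{m-1,m+1\}$, $\{m-2,m\}$ occur. Hence
$$D(p,m+2)=\alpha_mD(p,m)-\beta_{m-1}\beta_mD(p,m-2).$$
It follows that $D(p,m)>0$ for all $m\ge p$. Indeed, the first zero would be followed by a negative value, contrary to (iii).

We set $t^p_{m-1}=\beta_{m-1}D(p,m-2)/D(p,m)$. This is $0$ for $m=p$ and positive for $m>p$. The recurrence becomes

(a) $\alpha_m=\beta_mt^p_{m-1}+\beta_{m+1}/t^p_{m+1}$.

In particular $t^p_{m-1}<\alpha_m/\beta_m$, and $t^p_{m+1}=f_m(t^p_{m-1})$, where
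$$f_m(t)=\beta_{m+1}/(\alpha_m-\beta_mt).$$
The function $f_m$ is increasing on $[0,\alpha_m/\beta_m)$, and $t^{p-2}_{p-1}>0=t^p_{p-1}$. By induction on $m$ we get $t^{p-2}_{m-1}>t^p_{m-1}$.

So, as $p\to-\infty$ through integers of the parity of $m$, the numbers $t^p_{m-1}$ increase to a finite limit $t_{m-1}>0$. Since $t^{p+n}_{m+n-1}=t^p_{m-1}$, the limits have period $n$. Passing to the limit in (a) we obtain 3.1(a). This completes the proof of 3.1(b).

**3.4.** In a solution of 3.1(a), each $t_i$ is a fixed point of a composition of the fractional linear maps $f_m$. This is the quadratic equation mentioned in 0.4. For $a^\alpha$ with $\alpha\ge2$ there is the solution
$$t_i=\big(\alpha-\sqrt{\alpha^2-4}\big)/2.$$

In general 3.1(a) gives $\alpha_i\ge2\sqrt{\beta_i\beta_{i+1}t_{i-1}/t_{i+1}}$. Multiplying over $i\in\mathbf Z/n$ we obtain:

(a) *Condition 3.1(b)(iv) implies $\prod_i\alpha_i\ge2^n\prod_i\beta_i$.*

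## 4. The counterexamples

**4.1.** Let $n\ge5$ and $\alpha=2\cos\theta$, where $0<\theta\le\pi/n$. We show:

(a) *The restriction of $a^\alpha$ to any proper subset of $\mathbf Z/n$ is planar.*

By rotation we can assume that the subset does not contain $0$. For $0\le j\le n-1$ we set
$$t_j=\frac{\sin m\theta}{\sin(m+1)\theta},\qquad m=\lfloor j/2\rfloor+1.$$
These numbers are positive, since $m+1<n$. From
$$\sin m\theta+\sin(m+2)\theta=2\cos\theta\,\sin(m+1)\theta$$
we get $t_{i-1}+1/t_{i+1}=\alpha$ for $1\le i\le n-2$.

Take $\beta_i=1$ for all $i$. By 3.2(a), the array of $G(\beta,t)$ agrees with $a^\alpha$ on $\{1,\dots,n-1\}$. Deleting the boundary vertices outside the subset, we obtain (a).

**4.2.** In the setup of 4.1 we show:

(a) *$a^\alpha$ is nonnegative.*

By 4.1(a) and 0.1(a), only $I=\mathbf Z/n$ with $n$ even remains to be considered. Let $T$ be the $n\times n$ matrix whose nonzero entries are $T_{i,i+1}=1$ for $1\le i<n$ and $T_{n,1}=-1$. The skew symmetric matrix of $a^\alpha$ is
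$$\alpha(T-T^{-1})+T^2-T^{-2}=(T-T^{-1})(\alpha+T+T^{-1}).$$
The eigenvalues of $T$ are the $n$-th roots of $-1$. Since $n$ is even, none of them is $\pm1$, and their real parts are $\ge-\cos(\pi/n)$. So this matrix is invertible for every real $\alpha>2\cos(\pi/n)$.

Its Pfaffian is a polynomial in $\alpha$ with leading term $2\alpha^{n/2}$. By the intermediate value theorem it is positive for $\alpha>2\cos(\pi/n)$. By continuity it is nonnegative at $\alpha=2\cos(\pi/n)$. This proves (a).

**4.3.** Now let $k\ge2$, $n\ge72k$ and $0<\alpha<2$. The array $a^\alpha$ violates the inequality in 3.4(a). By 3.1(b), it is neither planar nor the array of a network of level $\le k$. This proves 0.3(b). Taking $k=2$ and using 4.1(a) and 4.2(a), we obtain 0.3(a).
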